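\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\numberwithin{equation}{section}

\title{Oscillation of H\"older Functions without Martingales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A short proof is given of the Law of the Iterated Logarithm of Llorente and
Nicolau for the oscillation of a H\"older function, and of their $L^2$
estimate. It rests on one explicit kernel and on the sign of one Laplacian.
\end{abstract}

\section{Introduction}\label{section1}

Let $0<\alpha<1$. The H\"older class $\Lambda_\alpha(\mathbb{R})$ consists of
the functions $f\colon\mathbb{R}\to\mathbb{R}$ whose seminorm
$\|f\|_\alpha=\sup_{x\ne t}|f(x)-f(t)|/|x-t|^\alpha$ is finite. The signed
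increments of such a function around a point $x$ are accumulated over the
scales between $\varepsilon$ and $1$ by
\begin{equation}\label{eq1.1}
\Theta_\varepsilon(f)(x)=\int_\varepsilon^1
\frac{f(x+h)-f(x-h)}{h^{\alpha}}\,\frac{dh}{h},\qquad 0<\varepsilon\le 1 .
\end{equation}
At individual points this can be of order $\log(1/\varepsilon)$.
J.~G.~Llorente and A.~Nicolau showed in \cite{LN} that it is typically much
smaller. The purpose of this note is to give a simpler proof of their result,
which reads as follows.

\begin{theorem}\label{theo1}
For each $0<\alpha<1$ there is a constant $c(\alpha)>0$ such that every
$f\in\Lambda_\alpha(\mathbb{R})$ has the following two properties.
\begin{enumerate}
\item[(a)] If $I$ is an interval of length $1$ and $0<\varepsilon<1/2$, then
$$
\int_I|\Theta_\varepsilon(f)(x)|^2\,dx\le
c(\alpha)\log(1/\varepsilon)\,\|f\|_\alpha^2 .
$$
\item[(b)] For almost every $x\in\mathbb{R}$,
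$$
\limsup_{\varepsilon\to0^+}
\frac{|\Theta_\varepsilon(f)(x)|}
{\sqrt{\log(1/\varepsilon)\log\log\log(1/\varepsilon)}}
\le c(\alpha)\|f\|_\alpha .
$$
\end{enumerate}
\end{theorem}

The proof consists of two observations. The first is that the odd kernel
$\operatorname{sign}(h)|h|^{-1-\alpha}$ in \eqref{eq1.1} has an explicit
harmonic extension to the upper half plane, and that truncating the kernel at
$y$ has the same effect, up to a bounded error, as evaluating the extension at
height $y$. This replaces $\Theta_y(f)(x)$ by a harmonic function $u(x,y)$
which, once normalized, satisfies $|\nabla u|\le 1/(2y)$. The second is that
for such a function and $0\le\lambda\le1/2$,
\begin{equation}\label{eq1.2}
\cosh(\lambda u)\ \text{ is subharmonic, while }\
y^{\lambda^2}\cosh(\lambda u)\ \text{ is superharmonic.}
\end{equation}
Both parts of Theorem~\ref{theo1} are read off from \eqref{eq1.2}. The only
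outside facts needed are the minimum principle and Fatou's theorem on Poisson
integrals.

The proof in \cite{LN} treats a dyadic model by martingale inequalities and
then averages over translations and dilations of the dyadic grid. The simplest
earlier proof that we know of is due to A.~J.~Castro, Llorente and Nicolau
(\cite{CLN}; see also \cite{MN}), and it applies to much more general
differences. There one shows that the means of $\Theta_\varepsilon(f)$ over
dyadic intervals converge as $\varepsilon\to0$, that the resulting martingale
has bounded increments, and that it stays close to $\Theta_\varepsilon(f)$.
The Law of the Iterated Logarithm for martingales is then quoted; its usual
proof needs in turn an exponential estimate, a maximal inequality and a
Borel--Cantelli argument. Here the construction is replaced by a formula, and
those last three steps by \eqref{eq1.2} and one use of Fatou's theorem. No
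version of the Law of the Iterated Logarithm is assumed.

Several of the underlying ideas are old. Harmonic functions with $y|\nabla u|$
bounded are called Bloch functions, and their relation to fractional
derivatives of H\"older functions goes back to Hardy and Littlewood
(\cite{HL}). P.~Mozolyako (\cite{Mo}), who credits ideas of Llorente and
Nicolau, approximated weighted vertical averages of harmonic functions by Bloch
functions, as a step towards a martingale. Part~(b) of Theorem~\ref{theo2} below
is a form of Makarov's law (\cite{Ma}), and only the short derivation from
\eqref{eq1.2} is at issue here. Other proofs use Hardy's identity together with
subharmonicity and the maximal theorem (\cite[Chapter~8]{P}), Brownian motion
(\cite{L}), or dyadic martingales (see \cite{LN2} for a recent extension). The
second function in \eqref{eq1.2} is modelled on the exponential supermartingale
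of probability theory, and the weighted sum of exponentials in
Section~\ref{section2} on the method of mixtures (\cite{R}).

Section~\ref{section2} proves \eqref{eq1.2} and deduces the harmonic version of
Theorem~\ref{theo1}. The kernel is introduced in Section~\ref{section3}, and the
proof is completed in Section~\ref{section4}. Section~\ref{section5}, which is
not needed for Theorem~\ref{theo1}, recovers the subgaussian maximal estimate of
\cite{LN}.

We write $c$ for absolute constants and $c(\alpha)$ for constants depending only
on $\alpha$; they need not be the same at each occurrence.

\section{Harmonic Model}\label{section2}

The Poisson integral of a bounded or nonnegative measurable function $g$ is
$$
P_yg(x)=\frac1\pi\int_{\mathbb{R}}\frac{y\,g(t)}{(x-t)^2+y^2}\,dt,
\qquad x\in\mathbb{R},\ y>0 .
$$
We use two textbook facts about it (see \cite[Chapter~I]{G}).

\medskip
\noindent\emph{Minimum principle.} Let $w$ be continuous and bounded below on
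$\{y\ge\varepsilon\}$, bounded on the line $\{y=\varepsilon\}$, and
superharmonic above that line. Then
\begin{equation}\label{eq2.1}
P_y[w(\cdot,\varepsilon)](x)\le w(x,\varepsilon+y),
\qquad x\in\mathbb{R},\ y>0 .
\end{equation}
(Add $\eta\log|x+i(y+1)|$ to the right side, compare on large half discs, and
let $\eta\to0^+$.)

\medskip
\noindent\emph{Fatou's theorem.} If $g\ge0$ and $P_1g(0)<\infty$, then
$P_yg(x)\to g(x)$ as $y\to0^+$ for almost every $x$. In particular,
$\sup_{0<y\le1}P_yg(x)<\infty$ almost everywhere.

\begin{theorem}\label{theo2}
Let $u$ be a real harmonic function in the upper half plane which is bounded on
$\{y\ge\varepsilon\}$ for each $\varepsilon>0$. Assume that $u(0,1)=0$ and
$|\nabla u(x,y)|\le1/(2y)$.
\begin{enumerate}
\item[(a)] If $0<\varepsilon<1/2$, then
$$
\int_0^1u(x,\varepsilon)^2\,dx\le c\log(1/\varepsilon).
$$
\item[(b)] For almost every $x\in\mathbb{R}$,
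$$
\limsup_{\varepsilon\to0^+}
\frac{|u(x,\varepsilon)|}
{\sqrt{\log(1/\varepsilon)\log\log\log(1/\varepsilon)}}\le 6 .
$$
\end{enumerate}
\end{theorem}

\begin{proof}
Let $0\le\lambda\le1/2$. The function $\cosh(\lambda u)$ is subharmonic, being a
convex function of $u$. For either sign, $v=\lambda^2\log y\pm\lambda u$
satisfies
$$
\Delta v=-\frac{\lambda^2}{y^2},\qquad
|\nabla v|\le\frac{\lambda^2+\lambda/2}{y}\le\frac{\lambda}{y}.
$$
Hence $\Delta e^v=e^v(\Delta v+|\nabla v|^2)\le0$, and averaging over the two
signs proves \eqref{eq1.2}.

Let $0<\varepsilon<1$ and $g=\cosh(\lambda u(\cdot,\varepsilon))$. Applying
\eqref{eq2.1} to $-\cosh(\lambda u)$ and to $y^{\lambda^2}\cosh(\lambda u)$, we
obtain
\begin{gather}
\cosh(\lambda u(x,\varepsilon+y))\le P_yg(x),\qquad x\in\mathbb{R},\ y>0,
\label{eq2.2}\\
\varepsilon^{\lambda^2}P_1g(0)\le
(1+\varepsilon)^{\lambda^2}\cosh(\lambda u(0,1+\varepsilon))\le2 .
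\label{eq2.3}
\end{gather}
The last inequality holds because $|u(0,1+\varepsilon)|\le1/2$. From now on we
write $L=\log(1/\varepsilon)$.

To prove (a), take $\lambda=1/(3\sqrt L)$, which is less than $1/2$ since
$L>\log2$. The inequality $s^2/2\le\cosh s$ and \eqref{eq2.3} give
$$
\frac1{18L}\int_0^1u(x,\varepsilon)^2\,dx\le\int_0^1g(x)\,dx
\le2\pi P_1g(0)\le4\pi e^{1/9}.
$$

To prove (b), put $\varepsilon_j=\exp(-4^j)$ and
$\lambda_j=2^{-j}\sqrt{\log j}$, so that $\varepsilon_j^{\lambda_j^2}=1/j$, and
let
$$
G=\sum_{j\ge2}j^{-3}\cosh(\lambda_ju(\cdot,\varepsilon_j)).
$$
By \eqref{eq2.3}, $P_1G(0)\le2\sum j^{-2}<\infty$. So, by Fatou's theorem,
$M(x)=\sup_{0<y\le1}P_yG(x)$ is finite for almost every $x$. Fix such an $x$.
If $\varepsilon_j<\varepsilon\le\varepsilon_{j-1}$, then \eqref{eq2.2}, applied
to the $j$-th term of $G$, gives
$$
\tfrac12\exp(\lambda_j|u(x,\varepsilon)|)
\le j^3P_{\varepsilon-\varepsilon_j}G(x)\le j^3M(x).
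$$
Taking logarithms,
$$
|u(x,\varepsilon)|\le(3+o(1))\,2^j\sqrt{\log j},\qquad j\to\infty .
$$
Since $4^{j-1}\le L<4^j$, we have $2^j\le2\sqrt L$ and
$\log j=\log\log L+O(1)$, and (b) follows.
\end{proof}

\section{Approximation}\label{section3}

For $h\in\mathbb{R}$ and $y\ge0$ with $r=\sqrt{h^2+y^2}>0$, define
$$
K(h,y)=\operatorname{Im}\,(y-ih)^{-1-\alpha},
$$
using the principal branch. This function is harmonic for $y>0$ and odd in $h$.
With $\kappa=\cos(\pi\alpha/2)>0$, it satisfies
\begin{equation}\label{eq3.1}
|K|\le r^{-1-\alpha},\qquad |\nabla K|\le2r^{-2-\alpha},\qquad
K(h,0)=\kappa h^{-1-\alpha}\quad(h>0).
\end{equation}

\begin{proposition}\label{prop3.1}
Suppose that $\|f\|_\alpha\le1$ and $|f|\le2$. Then
$$
U(x,y)=\int_{\mathbb{R}}K(t-x,y)f(t)\,dt
$$
is harmonic in the upper half plane and bounded on $\{y\ge\varepsilon\}$ for
each $\varepsilon>0$. Moreover, for every $x\in\mathbb{R}$,
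\begin{enumerate}
\item[(a)] $|\nabla U(x,y)|\le2\pi/y$ if $y>0$;
\item[(b)] $|U(x,y)-\kappa\,\Theta_y(f)(x)|\le10/\alpha$ if $0<y\le1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $f$ is bounded, $|U(x,y)|\le c(\alpha)y^{-\alpha}$, and differentiation
under the integral sign shows that $U$ is harmonic. Since $K$ is odd in $h$,
subtracting a constant from $f$ does not change $U$. To estimate the gradient at
a given point $(x,y)$, subtract the constant $f(x)$. Then
$$
|\nabla U(x,y)|\le\int_{\mathbb{R}}|\nabla K(h,y)|\,|h|^\alpha\,dh
\le\int_{\mathbb{R}}\frac{2\,dh}{h^2+y^2}=\frac{2\pi}{y},
$$
which is (a). Oddness also gives
$$
U(x,y)=\int_0^\infty K(h,y)\,\bigl(f(x+h)-f(x-h)\bigr)\,dh .
$$
Here $|f(x+h)-f(x-h)|\le\min(2h^\alpha,4)$. By \eqref{eq3.1} and the mean value
theorem, $|K(h,y)-\kappa h^{-1-\alpha}|\le2yh^{-2-\alpha}$. Using this on
$(y,1)$, and $|K|\le r^{-1-\alpha}$ elsewhere, we get
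$$
|U(x,y)-\kappa\,\Theta_y(f)(x)|\le
\int_0^y\frac{2\,dh}{y}+\int_y^1\frac{4y\,dh}{h^2}
+\int_1^\infty\frac{4\,dh}{h^{1+\alpha}}\le6+\frac4\alpha ,
$$
which gives (b).
\end{proof}

\section{H\"older Setting}\label{section4}

It remains to put the two previous sections together.

\begin{proof}[Proof of Theorem~\ref{theo1}]
By translation and homogeneity it suffices to consider $x\in I=[0,1]$ and
$\|f\|_\alpha\le1$, and to prove the two estimates with $1$ in place of
$\|f\|_\alpha$. We may assume that $f(0)=0$. Only the values of $f$ on $[-1,2]$
matter, so we may also take $f$ to be constant on $(-\infty,-1]$ and on
$[2,\infty)$. This does not increase $\|f\|_\alpha$, and now $|f|\le2$.

Let $U$ be as in Proposition~\ref{prop3.1}. Then $u=(U-U(0,1))/(4\pi)$ satisfies
the hypotheses of Theorem~\ref{theo2}. Since $\Theta_1(f)=0$, part~(b) of the
proposition gives first $|U(0,1)|\le10/\alpha$, and then
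\begin{equation}\label{eq4.1}
\kappa\,|\Theta_\varepsilon(f)(x)|\le4\pi|u(x,\varepsilon)|+20/\alpha,
\qquad x\in[0,1],\ 0<\varepsilon\le1 .
\end{equation}
Each part of Theorem~\ref{theo1} now follows from the corresponding part of
Theorem~\ref{theo2}. In (a) the additive constant is absorbed because
$\log(1/\varepsilon)>\log2$. In (b) one obtains the constant
$24\pi/\cos(\pi\alpha/2)$.
\end{proof}

\section{Subgaussian Estimate}\label{section5}

In \cite{LN}, Theorem~\ref{theo1} is derived from a tail estimate for
$\Theta^*_\varepsilon(f)=\sup_{\varepsilon\le\delta\le1/2}|\Theta_\delta(f)|$.
That estimate also follows from the argument above, if Fatou's theorem is
replaced by its quantitative form: for $g\ge0$ and $s>0$,
\begin{equation}\label{eq5.1}
\Bigl|\Bigl\{x\in[0,1]:\sup_{0<y\le1}P_yg(x)>s\Bigr\}\Bigr|
\le\frac{c\,P_1g(0)}{s}.
\end{equation}
For the part of $g$ supported in $[-1,2]$, this is the Hardy--Littlewood weak
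type inequality (\cite[Chapter~I]{G}). The Poisson integral of the remaining
part is at most $cP_1g(0)$ on $[0,1]\times(0,1]$.

\begin{corollary}\label{coro5.1}
If $\|f\|_\alpha\le1$, $0<\varepsilon<1/2$ and $t>0$, then
$$
\bigl|\{x\in[0,1]:\Theta^*_\varepsilon(f)(x)>t\sqrt{\log(1/\varepsilon)}\}\bigr|
\le c(\alpha)\exp(-t^2/c(\alpha)).
$$
\end{corollary}

\begin{proof}
Take $u$ as in Section~\ref{section4}, and let $L=\log(1/\varepsilon)$ and
$u^*(x)=\sup_{\varepsilon<y\le1}|u(x,y)|$. For $0<s\le2L$, we apply
\eqref{eq2.2}, \eqref{eq5.1} and \eqref{eq2.3} with $\lambda=s/(4L)$ and find
$$
|\{x\in[0,1]:u^*(x)>s\}|\le c\exp(\lambda^2L-\lambda s)
=c\exp\Bigl(-\frac{3s^2}{16L}\Bigr).
$$
For $s>2L$ the set is empty, because the gradient bound gives
$u^*\le(1+L)/2\le2L$ on $[0,1]$. By \eqref{eq4.1}, there is a constant
$A=A(\alpha)$ such that $\Theta^*_\varepsilon(f)\le A(u^*+\sqrt L)$ on $[0,1]$.
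For $t\ge2A$ the corollary follows by taking $s=t\sqrt L/(2A)$. For $t<2A$ it
holds trivially once $c(\alpha)$ is large enough.
\end{proof}

\end{document}
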